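\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{kriz}{Kriz's Lemma}
\newtheorem*{endo}{Endo--Miyata Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Hh}{\widehat H}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Morava K-Theory of Abelian-by-Cyclic Groups}
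\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every extension of a finite cyclic group by a finite abelian group is good in the sense of Hopkins, Kuhn and Ravenel: at all primes and heights, its Morava K-theory is spanned by transferred Euler classes. This property characterizes the quotients with cyclic Sylow subgroups. The proofs rest on the Tate cohomology of quotients of power series rings by regular sequences. They also determine the least order of a finite group with non-zero odd Morava K-theory. It is $p^5$ at an odd prime $p$, and $64$ at the prime $2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The complex K-theory of the classifying space of a finite group $G$ is a completion of the representation ring, so it vanishes in odd degrees. Hopkins, Kuhn and Ravenel conjectured that the Morava K-theories $K(n)^*(BG)$ vanish in odd degrees too \cite{HKR}. They call $G$ \textbf{good} if $K(n)^*(BG)$ is spanned by \textbf{transferred Euler classes}, that is, by the classes $\tr_{G'}^G e(W)$ with $W$ a complex representation of a subgroup $G'$. Abelian groups are good, and wreath products with $C_p$ preserve goodness.

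General extensions are harder, even with an abelian kernel. Kriz, and then Kriz and Lee, found odd classes for the Sylow $p$-subgroup of $GL_4(\F_p)$ when $p$ is odd \cite{Kriz,KrizLee}. This group has order $p^6$ and is an extension of $C_p\times C_p$ by an abelian group.

For a \emph{cyclic} quotient, evenness has been established for one kind of kernel at a time. Tezuka and Yagita treat metacyclic groups \cite{TY}. Kriz and Yagita treat elementary abelian kernels \cite{Kriz,Yagita}. Bakuradze and Gachechiladze consider extensions of $C_2$ by products of cyclic groups \cite{BG}, and Bakuradze settles the kernels $C_{2^m}\times C_{2^m}$ for this quotient \cite{Bak}. Schuster's verification for the groups of order $32$ covers further instances \cite{Schuster}. To our knowledge, the question has remained open even for groups with an abelian subgroup of index $p$.

Here we treat all abelian kernels at once. The method comes from Zibrowius's work on the real K-theory of full flag varieties \cite{Zib}. He identifies the torsion in question with the Tate cohomology of the complex K-ring, writes that ring as the quotient of the representation ring of a torus by a regular sequence which the involution permutes, and deduces the Tate cohomology of the quotient from that of the ambient ring. Each step has a counterpart for a group with an abelian normal subgroup $A$ and a cyclic quotient $C$:
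\begin{itemize}
\item The action of $C$ on the cohomology of $BA$ controls the odd classes. This observation is due to Kriz (Section~\ref{sec:odd}).
\item The Morava K-theory of $BA$ is the quotient of that of a torus by a regular sequence, and one can arrange that $C$ permutes both the variables and the relations (Proposition~\ref{prop:presentation}).
\item Passing to Tate cohomology replaces each orbit of variables or relations by its product, much as a dual pair $\lambda,\lambda^*$ is replaced by $\lambda\lambda^*$ in \cite{Zib}. Iterating this yields a basis permuted by $C$ (Proposition~\ref{prop:basis}).
\end{itemize}
Tate cohomology also shows that the hypothesis on the quotient cannot be weakened.

\begin{thmA}
For a finite group $Q$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Sylow $p$-subgroups of $Q$ are cyclic.
\item[(b)] Every extension $1\to A\to G\to Q\to 1$ with $A$ finite abelian is good at $p$, for all heights $n$.
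\item[(c)] $K(2)^{\odd}(B(A\rtimes Q))=0$ for every finite $\F_p[Q]$-module $A$.
\end{enumerate}
\end{thmA}

Condition (a) is the one that Endo and Miyata met in the rationality problem for algebraic tori \cite{EM}, and their theorem on lattices enters the proof. The groups that we use for the implication from (c) to (a) are as small as possible.

\begin{thmB}
Fix a prime $p$. The least order of a finite group $G$ with $K(n)^{\odd}(BG)\neq0$ for some $n$ is $p^5$ if $p$ is odd, and $64$ if $p=2$. It is attained, with $n=2$, by the groups in Table~\ref{table}.
\end{thmB}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Prime & Kernel $A$ & Action of $V=C_p\times C_p$ & Order of $A\rtimes V$\\
\midrule
$p$ odd & $\F_p[t]/(t^3)$ & multiplication by $1+t$ and $1+t^2$ & $p^5$\\
$p=2$ & $\F_4^2$ & $(z,y)\mapsto(z+\lambda y,y)$, \ $\lambda\in\F_4$ & $64$\\
\bottomrule
\end{tabular}
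\caption{Groups of least order with odd Morava K-theory}\label{table}
\end{table}

For odd $p$, this lowers the order of the examples of Kriz and Lee by a factor of $p$. The second group is the Sylow $2$-subgroup of $SL_3(\F_4)$. We know of no earlier published example at the prime $2$; the problem of finding one is recorded in \cite{Bak}. The lower bound at $p=2$ uses \cite{Schuster}. The computer calculations of Leary and Schuster \cite{LS} are a precursor of the odd case. They show, for $p=3$ and $5$, that $K(2)^*(BA)$ is not a permutation module for $V$, which by itself does not produce odd classes. We prove that odd classes exist, but we do not compute the groups $K(2)^{\odd}(BG)$.

\paragraph{Notation and conventions.}
The prime $p$ is fixed. We write $K$ for the $2$-periodic form of $K(n)$ with $K^0(\mathrm{point})=\F_p$, and we place Euler classes in degree zero. The failure of commutativity at $p=2$ does not affect Euler classes or their transfers. If $g$ has order $m$ and acts on a module $N$, we put $\nu_g=1+g+\dots+g^{m-1}$ and
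\[
h^+(g;N)=\ker(1-g)/\im\nu_g,\qquad h^-(g;N)=\ker\nu_g/\im(1-g).
\]
These are the Tate cohomology groups of $\langle g\rangle$ in even and odd degrees. Invariants and coinvariants are written $N^g$ and $N_g$. Throughout, $V=\langle\sigma\rangle\times\langle\tau\rangle\cong C_p\times C_p$, and
\[
q=p^2,\qquad k=\F_q,\qquad \OO=W(k).
\]
The Teichm\"uller lift of $\lambda\in k$ is $\tilde\lambda$. The length of an $\OO$-module is denoted by $\ell$. An $\OO$-\textbf{lattice} is a finitely generated free $\OO$-module.

\section{Odd classes and Tate cohomology}\label{sec:odd}

\subsection{Cyclic quotients give circle bundles}

Let $H$ be a normal subgroup of a finite group $G$ such that $C=G/H$ is a cyclic $p$-group. Choose a faithful character $\chi$ of $C$, let $x$ be its Euler class, and let $Y\to BG$ be its circle bundle. With $BH=EG/H$, we have $Y=(BH\times S^1)/C$. So $Y$ is also the mapping torus of a generator $g$ of $C$ acting on $BH$. For any module $\mathcal E$ over a complex oriented theory, we therefore have a Wang sequence and a Gysin sequence:
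\begin{gather}
\cdots\to\mathcal E^i(Y)\to\mathcal E^i(BH)\xrightarrow{1-g}\mathcal E^i(BH)\to\mathcal E^{i+1}(Y)\to\cdots\label{eq:wang}\\
\cdots\to\mathcal E^i(BG)\to\mathcal E^i(Y)\to\mathcal E^{i-1}(BG)\xrightarrow{\;x\;}\mathcal E^{i+1}(BG)\to\cdots\label{eq:gysin}
\end{gather}
The composite $\mathcal E^i(BG)\to\mathcal E^i(Y)\to\mathcal E^i(BH)$ is restriction. Our first lemma is a version of the argument used for wreath products in \cite[\S7]{HKR}.

\begin{lem}\label{lem:good}
Suppose that $K^1(BH)=0$ and that $K^0(BH)^C$ is spanned by restrictions of transferred Euler classes of $G$. Then $G$ is good.
\end{lem}

\begin{proof}
By \eqref{eq:wang}, $K^0(Y)=K^0(BH)^C$. Hence $K^0(BG)\to K^0(Y)$ is onto, and \eqref{eq:gysin} shows that $x$ acts injectively on the odd part of $K^*(BG)$. But $x$ comes from $K^0(BC)=\F_p[x]/(x^{|C|^n})$, so it is nilpotent. Thus $K^1(BG)=0$.

We also have $K^0(BG)/x\cong K^0(BH)^C$. Since $x$ is nilpotent, $K^0(BG)$ is spanned by the classes
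$x^i\cdot\tr_{G'}^Ge(W)=\tr_{G'}^Ge(W\oplus\chi^{\oplus i})$.
\end{proof}

\subsection{Tate cohomology detects odd classes}\label{sec:detect}

For the converse we work at height two, with integral coefficients. Let $F$ be the Lubin--Tate formal group law with $[p]_F(x)=px+x^q$ \cite{LT}. It has coefficients in $\Z_p$. Over $\OO$ it carries an action of $\OO$, in which $\tilde\lambda$ acts by $x\mapsto\tilde\lambda x$.

Let $E$ be the Morava E-theory of the reduction of $F$ to $k$. The deformation $F$ is classified by a surjection $E^0=\OO\ps{u_1}\to\OO$ with principal kernel. We let $\Kt$ be the $E$-module spectrum obtained by killing a generator of this kernel. It is a form of integral Morava K-theory.

For finite $G$, the module $K(2)^*(BG)$ is finitely generated \cite{Rav}. If it is concentrated in even degrees, then $E^*(BG)$ is finitely generated, free and concentrated in even degrees \cite[\S8]{HS}. In that case $\Kt^1(BG)=0$, and $\Kt^0(BG)=E^0(BG)\otimes_{E^0}\OO$ is a lattice.

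The next statement plays the part that Bousfield's lemma plays in \cite{Zib}. It is one half of a criterion from \cite{Kriz}, and we include the short proof.

\begin{kriz}
If $K(2)^{\odd}(BG)=0$ and $G/H=\langle g\rangle$ is a cyclic $p$-group, then $h^-(g;\Kt^0(BH))=0$.
\end{kriz}

\begin{proof}
By \eqref{eq:wang}, the coinvariants $\Kt^0(BH)_g$ embed in $\Kt^1(Y)$. Since $\Kt^1(BG)=0$, the latter group embeds in the lattice $\Kt^0(BG)$ by \eqref{eq:gysin}. So the coinvariants are torsion-free, and $h^-$ is a torsion subgroup of them.
\end{proof}

We recall two facts about a lattice $N$ with a group action. First, $\Hh^{-1}$ is the torsion submodule of the coinvariants. Second, if $g$ has order $p$, then
\begin{equation}\label{eq:herbrand}
\ell\, h^+(g;N)-\ell\, h^-(g;N)=\trace(g\,|\,N).
\end{equation}
Indeed, both sides are additive and depend only on the rational representation (Herbrand), and they agree on $\OO$ and on the augmentation ideal.

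Now let $N$ be a $V$-lattice, let $\{g,g'\}=\{\sigma,\tau\}$, and assume that $h^-(g;N)=0$. Then $N_g$ is a lattice, and we have an exact sequence of $g'$-modules
\begin{equation}\label{eq:norm}
0\to N_g\xrightarrow{\nu_g}N^g\to h^+(g;N)\to0.
\end{equation}
The first fact above and the inflation--restriction sequence give
\begin{equation}\label{eq:inflation}
h^-(g';N_g)=\Hh^{-1}(V;N),\qquad h^-(g';N^g)\cong H^1(V;N).
\end{equation}

\begin{prop}\label{prop:criterion}
Let $G$ be a finite group with $K(2)^{\odd}(BG)=0$, and let $G/H\cong V$. Let $N$ be a lattice which is a $V$-equivariant direct summand of $\Kt^0(BH)$, with $h^-(\tau;N)=0$ and $h^+(\tau;N)\cong k$. Then $\Hh^{-1}(V;N)$ and $H^1(V;N)$ both have length at most one.
\end{prop}

\begin{proof}
Let $H_1\subset G$ be the preimage of $\langle\tau\rangle$. Transfer, restriction and the projection to $N$ give $\sigma$-equivariant maps
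\[
N_\tau\to\Kt^0(BH_1)\to N^\tau
\]
with composite $\nu_\tau$. By Kriz's Lemma, $\nu_\tau$ induces zero on $h^-(\sigma;-)$. The cohomology sequence of \eqref{eq:norm} then exhibits $h^-(\sigma;N_\tau)$ as a quotient of $h^+(\sigma;k)=k$, and $h^-(\sigma;N^\tau)$ as a submodule of $h^-(\sigma;k)=k$. Now apply \eqref{eq:inflation}.
\end{proof}

\section{Abelian groups and permutation tori}

We next describe the cohomology of $BA$ together with the action of a group of automorphisms of $A$. Section~\ref{sec:tori} is used to prove evenness, and Section~\ref{sec:lift} to disprove it.

\subsection{Presentations by regular sequences}\label{sec:tori}

We need the $p$-adic form of a result of Endo and Miyata \cite{EM}. In this form it is \cite[Theorem~A]{TW}.

\begin{endo}
Let $C$ be a cyclic $p$-group and $\Lambda$ a $\Z_p[C]$-module which is finitely generated and free over $\Z_p$. If $H^1(C';\Lambda)=0$ for all subgroups $C'\subset C$, then $\Lambda$ is a permutation module.
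\end{endo}

The construction in the following proof is the coflasque resolution of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{lem}\label{lem:resolution}
Let $D$ be a finite abelian $p$-group with an action of a cyclic $p$-group $C$. There are a finite $C$-set $S$ and an equivariant endomorphism $\varphi$ of $\Z[S]$ whose cokernel is finite with $p$-primary part $D$.
\end{lem}

\begin{proof}
Let $S$ contain one orbit $C/C'$ for each subgroup $C'$ and each element of $D^{C'}$. The resulting map $\Z_p[S]\to D$ is surjective on $C'$-invariants for all $C'$. Since $H^1(C';\Z_p[S])=0$, its kernel $\Lambda$ satisfies $H^1(C';\Lambda)=0$. So $\Lambda$ is a permutation module.

As $D$ is finite, $\Lambda$ has the same character as $\Z_p[S]$. Finite sets with an action of a cyclic group are determined by their characters, so $\Lambda\cong\Z_p[S]$. Hence $D$ is the cokernel of an injective equivariant endomorphism $\hat\varphi$ of $\Z_p[S]$.

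Choose $m$ with $p^mD=0$, and an equivariant endomorphism $\varphi$ of $\Z[S]$ congruent to $\hat\varphi$ modulo $p^{m+1}$. Then $\varphi=\hat\varphi\circ(1+p\psi)$ for some endomorphism $\psi$ of $\Z_p[S]$. So $\varphi$ and $\hat\varphi$ have the same image in $\Z_p[S]$.
\end{proof}

For a finite $C$-set $S$, let $T=\Hom(\Z[S],S^1)$ be the associated \textbf{permutation torus}. Then $K^0(BT)=\F_p\ps{x_s:s\in S}$, where $x_s$ is the Euler class of the coordinate character $L_s$. The group $C$ permutes these variables.

\begin{prop}\label{prop:presentation}
Let $1\to A\to G\to C\to1$ be an extension of a cyclic $p$-group by a finite abelian $p$-group. There are a permutation torus $T$, a $C$-equivariant endomorphism $f$ of the algebra $K^0(BT)$, and a homomorphism $\rho\colon G\to T\rtimes C$ over $C$, such that $\rho$ induces an equivariant isomorphism
\[
K^0(BT)/(f(x_s):s\in S)\cong K^0(BA).
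\]
Moreover, $f$ is a finite homomorphism.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:resolution} to $D=\Hom(A,S^1)$. The dual of $\varphi$ is an equivariant isogeny $T\to T$ with kernel $A\times A'$, where $A'$ has order prime to $p$. Let $f$ be the induced endomorphism of $K^0(BT)$.

The ideal $(f(x_s))$ is generated by the Euler classes of all characters in the image of $\varphi$. We may therefore compute the quotient after putting $\varphi$ into Smith normal form. The formula $K^0(BC_m)=\F_p\ps{x}/([m](x))$ and the K\"unneth theorem identify it with $K^0(B(A\times A'))=K^0(BA)$. This ring is finite-dimensional and $K^0(BT)$ is complete, so $f$ is finite.

Finally, Shapiro's lemma shows that $H^2(C;T)$ is a sum of groups $H^2(C';S^1)$. These vanish because $C'$ is cyclic. So the pushout of our extension along $A\subset T$ splits, and this gives $\rho$.
\end{proof}

\subsection{The integral lift at height two}\label{sec:lift}

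For an elementary abelian $p$-group $A$, put $M(A)=\Kt^0(BA)$. Naturally in $A$, this is the coordinate ring of the finite group scheme $A\otimes_{\F_p}F[p]$ over $\OO$ \cite[\S5]{HKR}. A basis $x_1,\dots,x_r$ of the character group gives
\[
M(A)=\OO[x_1,\dots,x_r]/(x_i^q+px_i),
\]
and the sum of characters corresponds to the formal sum $+_F$.

The scheme $F[p]$ takes values in $k$-vector spaces. The scalars $k^\times$ commute with the automorphisms of $A$, so $M(A)$ splits equivariantly into summands $M(A)_d$ with $d\in\Z/(q-1)$. The summand $M(A)_d$ is spanned by the monomials of degree congruent to $d$.

Choose $\pi$ with $\pi^{q-1}=-p$. Then $\lambda\mapsto\tilde\lambda\pi$ is a $k$-linear bijection from $k$ to the set of points of $F[p]$ over $\OO[\pi]$. After tensoring with the fraction field of $\OO[\pi]$, the ring $M(A)$ thus becomes the ring of functions on $A\otimes k$. The summand $M(A)_d$ becomes the space of homogeneous functions of degree $d$. An automorphism $g$ of order $p$ acts trivially on every line that it preserves. Hence, for $d\neq0$,
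\begin{equation}\label{eq:trace}
\trace(g\,|\,M(A)_d)=\text{the number of $g$-stable lines in }A\otimes k.
\end{equation}

\section{Extensions with abelian kernel}

\subsection{Cyclic quotients}

\begin{thm}\label{thm:cyclic}
Let $G$ be a finite group with an abelian normal subgroup $A$ such that $G/A$ has cyclic Sylow $p$-subgroups. Then $G$ is good at $p$, for all heights $n$.
\end{thm}

\begin{proof}[Proof, assuming Corollary~\ref{cor:quotient}]
The transfer from a Sylow $p$-subgroup is surjective and preserves transferred Euler classes. So we may assume that $G$ is a $p$-group, and then $C=G/A$ is cyclic. Choose $T$, $f$ and $\rho$ as in Proposition~\ref{prop:presentation}. By Corollary~\ref{cor:quotient}(a), the restriction map
\[
K^0(BT)^C\to K^0(BA)^C
\]
is surjective. Almost all monomials in the $x_s$ restrict to zero, so the target is spanned by the images of the orbit sums of monomials.

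Consider a monomial $m=\prod x_s^{a_s}$ with stabilizer $C'$. The representation $W=\bigoplus L_s^{\oplus a_s}$ of $T$ has Euler class $m$. It extends to $T\rtimes C'$, with $C'$ permuting the summands. Let $G'\subset G$ be the preimage of $C'$. By the double coset formula, $\tr_{G'}^Ge(\rho^*W)$ restricts on $BA$ to the image of the orbit sum of $m$. Lemma~\ref{lem:good} now applies with $H=A$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:quotient}(a) also shows that $K^0(BA)$ is a permutation module for every cyclic $p$-group of automorphisms of every finite abelian $p$-group $A$. For elementary abelian $A$, compare \cite{Kriz,LS}. Since the theorem holds at all heights, the Brown--Peterson cohomology of $BG$ is concentrated in even degrees as well, by \cite{RWY}.
\end{rem}

\begin{cor}\label{cor:minus}
Let $g$ be an automorphism of order $p$ of an elementary abelian $p$-group $A$, and let $N$ be a $g$-equivariant direct summand of $M(A)$. Then $h^-(g;N)=0$ and $\ell\,h^+(g;N)=\trace(g\,|\,N)$.
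\end{cor}

\begin{proof}
The group $A\rtimes\langle g\rangle$ is good. Apply Kriz's Lemma and \eqref{eq:herbrand}.
\end{proof}

\subsection{Non-cyclic quotients}

The following algebraic statement is proved in Section~\ref{sec:oddp} for odd $p$, and in Section~\ref{sec:two} for $p=2$.

\begin{prop}\label{prop:examples}
Let $A$ be the $V$-module in Table~\ref{table}. Then $M(A)$ has a $V$-equivariant direct summand $N$ such that $\trace(\tau\,|\,N)=1$ and at least one of $\Hh^{-1}(V;N)$ and $H^1(V;N)$ has length at least two.
\end{prop}

\begin{thm}\label{thm:noncyclic}
Let $A$ be as in Table~\ref{table}, and let a finite group $P$ act on $A$ through a surjection $P\to V$. Then $K(2)^{\odd}(B(A\rtimes P))\neq0$.
\end{thm}

\begin{proof}
Let $P_0$ be the kernel of $P\to V$. The subgroup $H=A\times P_0$ is normal in $A\rtimes P$, with quotient $V$. The inclusion $A\to H$ and the projection $H\to A$ commute with conjugation by $P$. So $M(A)$, and hence $N$, is a $V$-equivariant summand of $\Kt^0(BH)$. By Corollary~\ref{cor:minus}, $h^-(\tau;N)=0$ and $h^+(\tau;N)\cong k$. If the odd part vanished, Proposition~\ref{prop:criterion} would contradict Proposition~\ref{prop:examples}.
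\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:cyclic} says that (a) implies (b), and (b) clearly implies (c).

Suppose that a Sylow $p$-subgroup $P\subset Q$ is not cyclic. Then $P$ surjects onto $V$, so $K(2)^{\odd}(B(A\rtimes P))\neq0$ for the module $A$ of Theorem~\ref{thm:noncyclic}. Let $A_1$ be the $Q$-module induced from $A$. As a $P$-module it has $A$ as a summand. So $A\rtimes P$ is a retract of $A_1\rtimes P$, and the latter group has odd classes too.

Now put $A_2=A_1\oplus\F_p[Q/P]$, so that
\[
B(A_2\rtimes Q)\simeq\bigl(BA_1\times(BC_p)^{Q/P}\bigr)_{hQ}.
\]
The coordinate projections give a $Q$-equivariant stable retraction from the product $(BC_p)^{Q/P}$ onto the wedge $(Q/P)_+\wedge BC_p$. Taking homotopy orbits, we find that $B(A_1\rtimes P)_+\wedge BC_p$ is a stable retract of $B(A_2\rtimes Q)_+$. By the K\"unneth theorem, $K(2)^{\odd}(B(A_2\rtimes Q))\neq0$. So (c) fails.
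\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~\ref{thm:noncyclic} with $P=V$ gives the examples. For the lower bound, the transfer reduces us to $p$-groups. Every group of order at most $p^4$ has an abelian normal subgroup of index at most $p$, so it is good by Theorem~\ref{thm:cyclic}. For $p=2$, Schuster has shown that $K(n)^{\odd}(BG)=0$ for all $n$ and all groups of order $32$ \cite{Schuster}.
\end{proof}

\section{Tate cohomology of truncated power series rings}

It remains to prove Corollary~\ref{cor:quotient} and Proposition~\ref{prop:examples}. Section~\ref{sec:bases} is independent of everything above. The two later subsections use Corollary~\ref{cor:minus}.

\subsection{Permutation bases}\label{sec:bases}

Let $\Bbbk$ be a field of characteristic $p$, let $C$ be a cyclic $p$-group, and let $S$ be a finite $C$-set. Put
\[
R=\Bbbk\ps{x_s:s\in S},\qquad B=\Bbbk\ps{y_s:s\in S},
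\]
with $C$ permuting the variables.

Suppose that $C\neq1$, and let $Z\subset C$ be the subgroup of order $p$. For an orbit $o\in S/Z$, put $X_o=\prod_{s\in o}x_s$. The $Z$-invariant monomials are exactly the monomials in the $X_o$, and $Z$ permutes the remaining monomials freely. Hence the inclusion of the subring $\Bbbk\ps{X_o}\subset R$ induces $C$-equivariant isomorphisms
\begin{equation}\label{eq:brauer}
\Hh^0(Z;R)\cong\Bbbk\ps{X_o:o\in S/Z},\qquad
\Hh^i(Z;R)\cong\Hh^0(Z;R)\otimes\Hh^i(Z;\Bbbk),
\end{equation}
the second by cup product. Thus $\Hh^0(Z;R)$, the Brauer quotient of $R$, is a ring of the same kind for the smaller group $C/Z$.

\begin{prop}\label{prop:basis}
Let $f\colon B\to R$ be a finite, $C$-equivariant homomorphism of $\Bbbk$-algebras. Then $R$ has a $B$-basis which is permuted by $C$.
\end{prop}

\begin{proof}
The rings $B$ and $R$ are regular local of the same dimension, so $R$ is free over $B$. This settles the case $C=1$, and we argue by induction on $|C|$. Tate cohomology will be taken with respect to $Z$.

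The ring $B$ is finite over the ring of symmetric power series. Hence $B^Z$ is noetherian, and $R$ is finite over $B^Z$. It follows that $R^Z$ is finite over $B^Z$, and that $\Hh^0(R)$ is finite over $\Hh^0(B)$. By \eqref{eq:brauer} and induction, $\Hh^0(R)$ has an $\Hh^0(B)$-basis $X$ permuted by $C/Z$.

Using \eqref{eq:brauer} again, we regard $X$ as a $C$-stable subset of $R^Z$. It defines a $B$-linear, $C$-equivariant map
\[
\psi\colon B\otimes\Bbbk[X]\to R.
\]
This map is an isomorphism on $\Hh^0$, and hence on every $\Hh^i$ by \eqref{eq:brauer}. So its mapping cone $\mathcal C$ has vanishing Tate hypercohomology.

We claim that the same holds for $\mathcal C\otimes_B\Bbbk$. The Koszul complex of the $y_s$ is an equivariant resolution of $\Bbbk$ with terms $B\otimes\bigwedge^i\Bbbk[S]$. As $\mathcal C$ consists of free $B$-modules, $\mathcal C\otimes_B\Bbbk$ is quasi-isomorphic to a complex with a finite filtration whose quotients are shifts of the complexes $\mathcal C\otimes_\Bbbk\bigwedge^i\Bbbk[S]$. Each $\bigwedge^i\Bbbk[S]$ is an iterated extension of trivial $Z$-modules. The claim follows.

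Put $\bar R=R\otimes_B\Bbbk$. By the claim, $\bar\psi\colon\Bbbk[X]\to\bar R$ is an isomorphism on Tate cohomology. Since $Z$ acts trivially on $X$, we have $\Hh^0(\Bbbk[X])=\Bbbk[X]$, so $\bar\psi$ is injective. Its cokernel has no Tate cohomology and is therefore free over $\Bbbk[Z]$. By Jordan normal form, a module over the cyclic group $C$ which is free over $\Bbbk[Z]$ is free over $\Bbbk[C]$.

Lift a $\Bbbk[C]$-basis of the cokernel to $R$. The $C$-orbits of these lifts, together with $X$, form a $C$-stable set which maps bijectively to a basis of $\bar R$. By Nakayama's lemma, this set is a $B$-basis of $R$.
\end{proof}

\begin{cor}\label{cor:quotient}
In the situation of Proposition~\ref{prop:basis}, let $\bar R=R/(f(y_s):s\in S)$.
\begin{enumerate}
\item[(a)] The $C$-module $\bar R$ is a permutation module, and $R^C\to\bar R^C$ is surjective.
\item[(b)] If $C$ has order $p$, then $\Hh^0(C;\bar R)$ is the quotient of $\Hh^0(C;R)=\Bbbk\ps{X_o}$ by the classes of the products $\prod_{s\in o}f(y_s)$, for $o\in S/C$.
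\end{enumerate}
\end{cor}

\begin{proof}
Choose a basis as in the proposition. Its image is a permutation basis of $\bar R$, and the orbit sums span $\bar R^C$. This proves (a).

If $C$ has order $p$, the fixed basis elements form a basis of $\Hh^0(C;R)$ over $\Hh^0(C;B)$. Their images form a basis of $\Hh^0(C;\bar R)$ over $\Bbbk$. So $\Hh^0(C;\bar R)=\Hh^0(C;R)\otimes_{\Hh^0(C;B)}\Bbbk$, which is (b).
\end{proof}

\begin{rem}\label{rem:diagonal}
In (b), the class of an invariant power series can be found by identifying the variables within each orbit. This substitution kills $\im\nu_g$ for a generator $g$ of $C$. It is injective on $\Bbbk\ps{X_o}$, sending $X_o$ to the $|o|$-th power of the common variable.
\end{rem}

\subsection{The group of order $p^5$}\label{sec:oddp}

Let $p$ be odd. The module $A=\F_p[t]/(t^3)$ is self-dual up to an automorphism of $V$. We may therefore choose the generators $\sigma,\tau$ and a basis $z,y,b$ of the character group such that
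\[
\sigma\colon(z,y,b)\mapsto(z+b,\;y,\;b),\qquad
\tau\colon(z,y,b)\mapsto(z+y,\;y+b,\;b).
\]
We begin with a congruence for the formal group law.

\begin{lem}\label{lem:fgl}
We have $F(x,y)\equiv x+y$ modulo $(p,y^p)$.
\end{lem}

\begin{proof}
Let $\gamma\in1+x\Z_p\ps{x}$ be the derivative of $\log_F$. Differentiating the identity $\log_F(px+x^q)=p\log_F(x)$ gives $\gamma(x)=\gamma(px+x^q)(1+px^{q-1})$. Modulo $p$ we obtain $\gamma(x)\equiv\gamma(x^q)$, so $\gamma\equiv1$. Now $\gamma(F(x,y))\,\partial_yF=\gamma(y)$ shows that $\partial_yF\equiv1$. Thus, modulo $p$, the series $F-x-y$ involves $y$ only through $y^p$, and it vanishes at $y=0$.
\end{proof}

\begin{lem}\label{lem:tate}
There is an isomorphism
\[
h^+(\sigma;M(A))\cong k[w,y,b]/(w^p,\,y^q,\,b^p),
\]
where $w$, $y$ and $b$ have degrees $p$, $1$ and $1$ modulo $q-1$. The element $\tau$ acts by
\[
w\mapsto w+y^p,\qquad y\mapsto y+b,\qquad b\mapsto b.
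\]
\end{lem}

\begin{proof}
By Corollary~\ref{cor:minus}, $h^-(\sigma;M(A))=0$. Hence $h^+(\sigma;M(A))=h^+(\sigma;M(A)/p)$.

The character group is generated by $y$, $b$ and the elements $x_i=z+ib$ for $i\in\Z/p$. A complete set of relations is
\[
x_{i+1}-x_i-b=0,\qquad \textstyle\sum_ix_i=0,\qquad py=0.
\]
Indeed, the first $p$ relations give $x_i=x_0+ib$ and $pb=0$. The next one then reads $px_0=0$, because $p$ is odd. Consequently,
\[
M(A)/p=k\ps{x_0,\dots,x_{p-1},y,b}\big/\bigl(x_{i+1}-_Fx_i-_Fb,\;\;x_0+_F\dots+_Fx_{p-1},\;\;y^q\bigr).
\]
Under $\sigma$, both the variables and the relations form one free orbit and two fixed points. The quotient is finite-dimensional, so Corollary~\ref{cor:quotient}(b) applies.

Put $w=\prod_ix_i$. Following Remark~\ref{rem:diagonal}, we set all $x_i$ equal to one variable $x$, so that $w$ becomes $x^p$. The three orbit products of relations become a unit multiple of $b^p$, the series $[p]_F(x)=x^q=w^p$, and $y^q$. This gives the ring, and the degrees are clear.

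The element $\tau$ sends $x_i$ to $x_i+_Fy$. So $\tau(w)$ is the class of $\prod_i(x_i+_Fy)$. Our substitution turns this into $F(x,y)^p=F(w,y^p)$. Since $(y^p)^p=0$ and $b^p=0$, Lemma~\ref{lem:fgl} gives $\tau(w)=w+y^p$ and $\tau(y)=F(y,b)=y+b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples} for odd $p$]
Let $N=M(A)_{p+1}$. Note that $p+1$ is non-zero modulo $q-1$. Each element $\tau\sigma^i$ acts on $A\otimes k$ by a single Jordan block, so it preserves exactly one line. By \eqref{eq:trace}, it has trace $1$ on $N$. In particular,
\[
\trace(\tau\,|\,N)=1,\qquad
\trace(\tau\,|\,N^\sigma)=\frac1p\sum_{i=0}^{p-1}\trace(\tau\sigma^i\,|\,N)=1.
\]
Put $\Phi=h^+(\sigma;N)$. By Corollary~\ref{cor:minus}, we may use \eqref{eq:norm} with $g=\sigma$. It gives an exact sequence
\[
h^+(\tau;N^\sigma)\to h^+(\tau;\Phi)\to h^-(\tau;N_\sigma).
\]
Combining this with \eqref{eq:herbrand} and \eqref{eq:inflation}, we find
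\begin{equation}\label{eq:bound}
\ell\,h^+(\tau;\Phi)\;\le\;1+\ell\,H^1(V;N)+\ell\,\Hh^{-1}(V;N).
\end{equation}
It now suffices to show that the left-hand side is at least four.

Let $U=k[\xi,\zeta]/(\xi^p,\zeta^p)$, with $\tau(\xi)=\xi+\zeta$ and $\tau(\zeta)=\zeta$. Its homogeneous parts $U_i$, for $0\le i\le2p-2$, are $\tau$-stable. They have dimension $\min(i+1,\,2p-1-i)$, which is prime to $p$ unless $i=p-1$.

Put $u=y^p$, so that $\tau(u)=u$. The ring in Lemma~\ref{lem:tate} has as a basis the monomials in $y,b,w,u$ with all exponents less than $p$. As a $\tau$-module it is therefore $U\otimes U$, the two factors corresponding to the pairs $(y,b)$ and $(w,u)$. The summand $U_i\otimes U_j$ lies in degree $i+pj$ modulo $q-1$. So $\Phi$ contains the four summands with
\[
(i,j)=(1,1),\quad(p+1,0),\quad(0,p+1),\quad(p,p).
\]
All these indices lie between $0$ and $2p-2$, and none equals $p-1$. Each of the four summands thus has dimension prime to $p$. It has a Jordan block of size less than $p$, and so contributes to $h^+(\tau;\Phi)$.
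\end{proof}

\subsection{The group of order $64$}\label{sec:two}

The argument of this subsection is valid for every $p$, although we only need it for $p=2$. Identify $V$ with the additive group of $k$, and let $\lambda\in V$ act on $A=k^2$ by $(z,y)\mapsto(z+\lambda y,y)$.

The isomorphism $k\otimes_{\F_p}k\cong k\times k$ splits $A\otimes_{\F_p}F[p]$ into two copies of $F[p]^2$. On the first copy, $\lambda$ acts by $(a,b)\mapsto(a+_F\tilde\lambda b,\,b)$. On the second it acts in the same way, with $\lambda^p$ in place of $\lambda$. Accordingly,
\[
M(A)=M\otimes_\OO M',\qquad M=\OO[a,b]/(a^q+pa,\;b^q+pb),
\]
where $M'$ is $M$ with the action twisted by the automorphism $\lambda\mapsto\lambda^p$ of $V$.

Let $L\subset M$ be the summand of degree $1$ modulo $q-1$. It has the basis
\[
a,\qquad b,\qquad a^ib^{q-i}\quad(1\le i\le q-1).
\]
Let $L'\subset M'$ be the corresponding summand.

\begin{lem}\label{lem:L}
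Every non-trivial element of $V$ has trace $1$ on $L$. There are exact sequences of $\OO[V]$-modules
\[
0\to L_0\to L\to\OO\to0,\qquad 0\to\OO[V]\to L_0\to k\to0,
\]
and the connecting map $\Hh^0(V;\OO)\to H^1(V;L_0)\cong H^1(V;k)$ is non-zero.
\end{lem}

\begin{proof}
To $m\in L$ we assign the function on $k\sqcup\{\infty\}$ given by
\[
t\mapsto\pi^{-1}m(\tilde t\pi,\pi),\qquad \infty\mapsto\pi^{-1}m(\pi,0).
\]
This assignment is equivariant if $V$ translates $k$ and fixes $\infty$. The basis elements $a$, $b$ and $a^ib^{q-i}$ give the functions $\tilde t$, $1$ and $-p\tilde t^{\,i}$ on $k$. Their values at $\infty$ are $1$, $0$ and $0$.

The functions $1,\tilde t,\dots,\tilde t^{\,q-1}$ form a basis of $\Map(k,\OO)$, because their Vandermonde determinant is a unit. So $L$ embeds with finite index in the permutation lattice $\Map(k\sqcup\{\infty\},\OO)$. This gives the traces.

Evaluation at $\infty$ is a surjection $L\to\OO$. Its kernel $L_0$ consists of the functions on $k$ which are constant modulo $p$. Taking this constant gives a surjection $L_0\to k$ with kernel $p\Map(k,\OO)\cong\OO[V]$.

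Finally, translating $a$ by $\lambda$ changes it on $k$ by the constant $\lambda$, modulo $p$. The connecting map thus sends $1$ to the non-zero homomorphism $\lambda\mapsto\pm\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples} for $p=2$]
Let $N=L\otimes L'$. By Lemma~\ref{lem:L}, $\trace(\tau\,|\,N)=1$. We suppress $V$ from the notation for cohomology.

The lemma holds for $L'$ as well, and gives exact sequences
\[
\Hh^{i-1}(\OO)\to\Hh^i(k)\to\Hh^i(L')\to\Hh^i(\OO)\to\Hh^{i+1}(k).
\]
Here $\Hh^0(\OO)=\OO/p^2$ and $H^1(\OO)=0$, while $\Hh^i(k)$ has dimension $i+1$ for $i\ge0$. The map $\Hh^0(\OO)\to H^1(k)$ is non-zero, so its kernel and image both have length one. Taking $i=0,1,2$, we obtain
\[
\ell\,\Hh^0(L')\le2,\qquad H^1(L')\neq0,\qquad k^3\subset H^2(L').
\]
The group $H^1(L'/p)$ is an extension of the $p$-torsion of $H^2(L')$ by $H^1(L')/p$. So it has length at least four.

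Now tensor both sequences of Lemma~\ref{lem:L} with $L'$. The second shows that $H^1(L_0\otimes L')\cong H^1(L'/p)$. The first then gives an exact sequence
\[
\Hh^0(L')\to H^1(L'/p)\to H^1(N).
\]
Hence $H^1(V;N)$ has length at least $4-2=2$.
\end{proof}

\begin{thebibliography}{RWY98}

\bibitem[Bak16]{Bak} M.~Bakuradze, \emph{All extensions of $C_2$ by $C_{2^{n+1}}\times C_{2^{n+1}}$ are good}, arXiv:1603.04021.

\bibitem[BG14]{BG} M.~Bakuradze and N.~Gachechiladze, \emph{Morava K-theory rings of the extensions of $C_2$ by the products of cyclic $2$-groups}, arXiv:1412.2674.

\bibitem[CTS77]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[EM75]{EM} S.~Endo and T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

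\bibitem[HKR00]{HKR} M.~J.~Hopkins, N.~J.~Kuhn and D.~C.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem[HS99]{HS} M.~Hovey and N.~P.~Strickland, \emph{Morava K-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Kri97]{Kriz} I.~Kriz, \emph{Morava K-theory of classifying spaces: some calculations}, Topology \textbf{36} (1997), 1247--1273.

\bibitem[KL00]{KrizLee} I.~Kriz and K.~P.~Lee, \emph{Odd-degree elements in the Morava $K(n)$ cohomology of finite groups}, Topology Appl. \textbf{103} (2000), 229--241.

\bibitem[LS97]{LS} I.~J.~Leary and B.~Schuster, \emph{On the $GL(V)$-module structure of $K(n)^*(BV)$}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997); arXiv:0711.5016.

\bibitem[LT65]{LT} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. \textbf{81} (1965), 380--387.

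\bibitem[Rav82]{Rav} D.~C.~Ravenel, \emph{Morava K-theories and finite groups}, Contemp. Math. \textbf{12} (1982), 289--292.

\bibitem[RWY98]{RWY} D.~C.~Ravenel, W.~S.~Wilson and N.~Yagita, \emph{Brown--Peterson cohomology from Morava K-theory}, K-Theory \textbf{15} (1998), 147--199.

\bibitem[Sch11]{Schuster} B.~Schuster, \emph{Morava K-theory of groups of order $32$}, Algebr. Geom. Topol. \textbf{11} (2011), 503--521.

\bibitem[TY89]{TY} M.~Tezuka and N.~Yagita, \emph{Cohomology of finite groups and Brown--Peterson cohomology}, I and II, in Lecture Notes in Math. \textbf{1370} (1989) and \textbf{1418} (1990), Springer.

\bibitem[TW13]{TW} B.~Torrecillas and Th.~Weigel, \emph{Lattices and cohomological Mackey functors for finite cyclic $p$-groups}, Adv. Math. \textbf{244} (2013), 533--569.

\bibitem[Yag97]{Yagita} N.~Yagita, \emph{Note on BP-theory for extensions of cyclic groups by elementary abelian $p$-groups}, Kodai Math. J. \textbf{20} (1997), 79--84.

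\bibitem[Zib15]{Zib} M.~Zibrowius, \emph{KO-rings of full flag varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2997--3016; arXiv:1208.1497.

\end{thebibliography}
\end{document}
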